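\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[cm]{fullpage}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{{\Large \bfseries A parallelogram inequality for heat kernels on symmetric spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Price asked which symmetric spaces satisfy the heat kernel inequality that Regev and Stephens-Davidowitz proved for flat tori. We answer this question for all symmetric spaces whose irreducible factors have rank one. In particular, the inequality holds on every sphere and projective space. Our method involves writing the heat kernel in terms of that of a totally geodesic submanifold at a random time, and proving a correlation inequality for this time. We deduce the optimal form of Hamilton's matrix Harnack estimate on these spaces. For irreducible spaces of higher rank the question remains open, and we prove two weaker inequalities.
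\end{abstract}

\section*{Introduction}

The heat kernel of Euclidean space is the exponential of a quadratic form, so the parallelogram law can be read as an identity between its values. Regev and Stephens-Davidowitz \cite{RSD} discovered that on a flat torus this identity survives as an inequality, valid for all times and across the cut locus. Their proof rotates two copies of a lattice and relies on commutativity. In this article we prove the same inequality on curved spaces.

Suppose that $M$ is a connected Riemannian symmetric space, with geodesic symmetry $\sigma_b$ at the point $b$. Denote by $p^M$ the heat kernel of $\frac{1}{2}\triangle$. Its value on the diagonal depends only on time, and we define
\[
\hat{p}^M_t(x,y) := \frac{p^M_t(x,y)}{p^M_t(x,x)}.
\]
We say that $M$ satisfies the \textit{parallelogram inequality} if
\begin{equation}\label{eq:par}
\hat{p}^M_t(a,c)\,\hat{p}^M_t(a,\sigma_b c) \geq \hat{p}^M_t(a,b)^2\,\hat{p}^M_t(b,c)^2
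\end{equation}
for all $a,b,c \in M$ and $t>0$. This formulation is due to Price \cite[Section~5]{Price}. He found numerical evidence for it on $\mathbb{S}^2$ and $\mathbb{RP}^2$, recorded an argument of Regev showing that it fails on hyperbolic $3$-space, and asked for which symmetric spaces it is true. He suggested that it might hold on all those of compact type. As far as we know, it has not previously been proved on any space which is not flat.

One reason for interest in \eqref{eq:par} is that it implies \textit{monotonic diffusion}, meaning that $\hat{p}^M_t(x,y)$ is non-decreasing in $t$. Peres had asked whether vertex-transitive graphs have this property. Regev and Shinkar \cite{RS} showed that they need not, Price showed that Abelian Cayley graphs do, and an argument of Cheeger given in \cite{Price} shows that compact manifolds need not. The different question of monotonicity in the space variable is studied in \cite{ACMM} and \cite{BM}.

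Section \ref{sec:par} contains some examples and the observation that \eqref{eq:par} forces the curvature to be non-negative. Our main result, Theorem \ref{th:main}, is that this necessary condition is also sufficient whenever the irreducible factors of the universal cover of $M$ have rank one. The inequality therefore holds on
\[
\mathbb{S}^m,\quad \mathbb{RP}^m,\quad \mathbb{CP}^l,\quad \mathbb{HP}^l,\quad \mathbb{OP}^2
\]
in all dimensions, which includes the two cases tested by Price. It also holds on every symmetric quotient of a product of these spaces with a torus, such as $U(2)$, $SO(4)$ and the real quadrics $(\mathbb{S}^m\times \mathbb{S}^n)/\lbrace \pm 1\rbrace$.

The proof is by induction on the dimension, starting from flat tori. Suppose for the moment that $M$ is a sphere and that $N$ is a great circle through $b$ and $c$. In Section \ref{sec:bridges} we show that
\begin{equation}\label{eq:formintro}
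p^M_t(a,y) = p^M_t(a,N)\,\mathbb{E}\left[p^N_S(\Pi a,y)\right],\qquad S = \int_0^t \frac{d\tau}{\cos^2 d(X_\tau,N)},
\end{equation}
for $y \in N$. Here $\Pi$ is the nearest point projection, $p^M_t(a,N)$ is the integral of the heat kernel over $N$ and $X$ is a Brownian bridge from $a$ to $N$, in the sense of Thompson \cite{Thompson}. The same formula holds for a line in a projective space. It is a conditioned form of the classical skew-product decomposition \cite{IM,PR}.

The inequality on $N$ can be applied for each value of $S$, but \eqref{eq:par} is not linear and does not pass to arbitrary mixtures. We must also compare the law of $S$ for the bridge starting at $a$ with its law for the bridge starting at $b$. This is done in Section \ref{sec:clock}, using total positivity and the four functions theorem. The induction is carried out in Section \ref{sec:main}. The strategy of conditioning on a radial variable, applying an Abelian inequality and then using positive association has a precedent in work on spin systems, such as that of Campbell and Chayes \cite{CC}. Proving correlation inequalities for path measures by discretization goes back to Guerra, Rosen and Simon \cite{GRS}.

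As a corollary we find, on a compact rank one space of dimension $m$ with eigenvalues $\lambda_j$, that every positive solution $u$ of the heat equation satisfies
\[
\Hess \log u_t \geq -\frac{\sum_j \lambda_j e^{-\lambda_j t/2}}{m\sum_j e^{-\lambda_j t/2}}.
\]
Hamilton's estimate \cite{Hamilton} has $-1/t$ on the right-hand side. Ours is optimal for each $t>0$.

We do not settle Price's question for irreducible compact spaces of rank two or more. In Section \ref{sec:higher} we prove two weaker statements. The first holds on every compact symmetric space, and replaces $\hat{p}^M_t(b,c)$ in \eqref{eq:par} by the kernel of a maximal flat. The second is an averaged form of \eqref{eq:par}. It yields monotonic diffusion on complex and quaternionic Grassmannians, among other spaces, and on their non-compact duals.

\section{The Parallelogram Inequality}\label{sec:par}

Since \eqref{eq:par} is required for all $t>0$, it is unaffected when the metric is multiplied by a constant. If it holds on two spaces then it holds on their product.

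\begin{example}\label{ex:euclid}
On $\mathbb{R}^m$ we have $\hat{p}_t(x,y) = \exp[-\|x-y\|^2/2t]$ and $\sigma_b c = 2b-c$, so \eqref{eq:par} holds with equality.
\end{example}

\begin{example}\label{ex:tori}
For a countable set $A \subset \mathbb{R}^m$ write $\varrho(A) := \sum_{z \in A} e^{-\pi\|z\|^2}$. The main theorem of \cite{RSD} states that
\[
\varrho(\Lambda+x)^2\varrho(\Lambda+y)^2 \leq \varrho(\Lambda)^2\varrho(\Lambda+x+y)\varrho(\Lambda+x-y)
\]
for every lattice $\Lambda$ and all $x,y \in \mathbb{R}^m$. After scaling, this says that every flat torus satisfies \eqref{eq:par}.
\end{example}

Regev's example is an instance of the following obstruction.

\begin{proposition}\label{prop:nec}
A symmetric space which satisfies the parallelogram inequality has non-negative sectional curvature.
\end{proposition}

\begin{proof}
By Varadhan's relation \cite{Varadhan} we have $t\log \hat{p}^M_t(x,y) \rightarrow -d^2(x,y)/2$ as $t \downarrow 0$. Therefore \eqref{eq:par} implies
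\[
d^2(a,c)+d^2(a,\sigma_b c) \leq 2d^2(a,b)+2d^2(b,c).
\]
Take $a = \exp_b(\epsilon v)$ and $c = \exp_b(\epsilon w)$, where $v$ and $w$ are orthonormal and span a plane of curvature $\kappa$. For small $\epsilon$ the right-hand side is $4\epsilon^2$, while each term on the left is $2\epsilon^2-\frac{1}{3}\kappa\epsilon^4+O(\epsilon^5)$. Thus $\kappa\geq 0$.
\end{proof}

We will also need the infinitesimal form of the inequality.

\begin{lemma}\label{lem:inf}
If $M$ satisfies the parallelogram inequality then
\[
\Hess \log p^M_t(a,\cdot)_b \geq \Hess \log p^M_t(b,\cdot)_b
\]
as quadratic forms on $T_bM$, for all $a,b \in M$ and $t>0$.
\end{lemma}

\begin{proof}
The function $p^M_t(b,\cdot)$ is invariant under $\sigma_b$, so its gradient vanishes at $b$. Set $c = \exp_b(\epsilon v)$, so that $\sigma_b c = \exp_b(-\epsilon v)$, and take logarithms in \eqref{eq:par}. The two sides agree to first order in $\epsilon$, and comparison of the coefficients of $\epsilon^2$ gives the result.
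\end{proof}

\section{Bridges to Great Circles and Projective Lines}\label{sec:bridges}

In this section and the next, the pair $(M,N)$ is of one of the following two kinds:
\begin{description}
\item[(P1)] $M$ is the unit sphere $\mathbb{S}^m$ with $m \geq 2$, and $N$ is a great circle;
\item[(P2)] $M$ is $\mathbb{CP}^l$ or $\mathbb{HP}^l$ with $l\geq 2$, or $\mathbb{OP}^2$, scaled so that its curvature ranges over $[1,4]$, and $N$ is a projective line.
\end{description}
In the second case $N$ is a round sphere of dimension $2$, $4$ or $8$. In both cases $N$ is totally geodesic, of smaller dimension than $M$, and can be chosen to pass through any two given points.

\subsection{Fermi Coordinates}

Set $r := d(\cdot,N)$ and denote by $H$ the compact group of isometries of $M$ which preserve $N$. We use the following standard facts, for which see \cite[Chapter~3]{Besse}.
\begin{description}
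\item[(F1)] The function $r$ takes values in $[0,\frac{\pi}{2}]$ and $\Cut(N) = \lbrace r = \frac{\pi}{2}\rbrace$ is a compact submanifold of codimension at least two. The normal exponential map is a diffeomorphism from the open disc bundle of radius $\frac{\pi}{2}$ onto $M_0 := M\setminus \Cut(N)$.
\item[(F2)] The group $H$ is transitive on each level set of $r$.
\item[(F3)] If $\xi$ is a unit normal at $y \in N$ then $R(w,\xi)\xi = w$ for all $w \in T_yN$.
\end{description}
For the classical spaces one can represent a point by a unit vector $(z,z')$, where $z$ consists of the first two coordinates and $N = \lbrace z'=0\rbrace$. Then $\cos r = \|z\|$ and $\Cut(N) = \lbrace z=0\rbrace$. For $\mathbb{OP}^2$ the set $\Cut(N)$ is a single point, whose stabilizer is $H=\mathrm{Spin}(9)$.

Denote by $\Pi : M_0 \rightarrow N$ the nearest point projection, which by (F1) is the projection of the disc bundle. A function will be called \textit{radial} if it depends only on $r$.

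\begin{lemma}\label{lem:lap}
Suppose that $\phi$ is a smooth function on $N$ and that $u$ is a smooth radial function on $M_0$. Then
\[
\langle \nabla u,\nabla(\phi\circ\Pi)\rangle = 0,\qquad \triangle(\phi\circ \Pi) = \frac{(\triangle_N\phi)\circ \Pi}{\cos^2 r}.
\]
\end{lemma}

\begin{proof}
Identify $M_0$ with the disc bundle. For a vector field $w$ on $N$ denote by $\widetilde{w}$ its horizontal lift with respect to the normal connection. Let $\xi$ be a unit normal at $y$. Since $N$ is totally geodesic, the restriction of $\widetilde{w}$ to the geodesic $r \mapsto \exp_y(r\xi)$ is the Jacobi field with $J(0)=w(y)$ and $J'(0)=0$. The curvature tensor is parallel, so by (F3) this field is $\cos r$ times the parallel translate of $w(y)$.

The vertical vectors along the geodesic are values of Jacobi fields with $J(0)=0$ and $J'(0) \perp T_yN$. The self-adjoint operator $R(\cdot,\xi)\xi$ preserves $T_yN$, hence also its orthogonal complement, so these fields remain orthogonal to the parallel translate of $T_yN$. Thus horizontal and vertical vectors are orthogonal and $\|\widetilde{w}\| = \|w\|\cos r$. It follows that
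\[
\nabla(\phi\circ\Pi) = \frac{\widetilde{\nabla \phi}}{\cos^2 r}.
\]
The flow of $\widetilde{w}$ covers the flow of $w$ and maps fibres to fibres by linear isometries. In particular it preserves $r$, which proves the first identity. By (F2), the density of $\vol_M$ with respect to the product of $\vol_N$ and Lebesgue measure on the fibres is radial. Therefore $\Div \widetilde{w} = (\Div_N w)\circ \Pi$, which proves the second.
\end{proof}

\subsection{Heat Kernel Formula}

Fix $t>0$ and denote by $X$ the coordinate process on the space of continuous paths in $M$. Denote by $\mathbb{P}^a$ the law of Brownian motion starting at $a$ and by $\mathbb{P}^{a,z}$ the law of the Brownian bridge from $a$ to $z$ in time $t$. Following \cite[Section~2]{Thompson}, the bridge from $a$ to the submanifold $N$ has law
\begin{equation}\label{eq:bridge}
\mathbb{P}^{a,N} := \frac{1}{p^M_t(a,N)}\int_N p^M_t(a,y)\,\mathbb{P}^{a,y}\,d\vol_N(y),\qquad p^M_t(a,N) := \int_N p^M_t(a,y)\,d\vol_N(y).
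\end{equation}
The measures $\mathbb{P}^{a,z}$ depend weakly continuously on $z$. Indeed, their finite-dimensional distributions do so, and they are tight by the uniform bound $\mathbb{E}^{a,z}[d^4(X_\tau,X_{\tau'})] \leq C|\tau-\tau'|^2$, for which see \cite{Driver} or \cite[Lemma~2.2]{Thompson}.

Define the \textit{clock}
\[
S_\tau := \int_0^\tau \frac{d\tau'}{\cos^2 r(X_{\tau'})},\qquad S := S_t.
\]
By (F1) the cut locus is polar for Brownian motion. A bridge is absolutely continuous with respect to Brownian motion on each interval $[0,\tau]$ with $\tau<t$, so a bridge with both endpoints in $M_0$ almost surely stays in $M_0$. For such bridges we therefore have $t \leq S<\infty$.

\begin{theorem}\label{th:formula}
For all $a \in M_0$ and $y \in N$ we have
\begin{equation}\label{eq:formula}
p^M_t(a,y) = p^M_t(a,N)\,\mathbb{E}^{a,N}\left[p^N_S(\Pi a,y)\right].
\end{equation}
\end{theorem}

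\begin{proof}
Suppose that $\triangle_N \phi = -\lambda\phi$, so that $\lambda \geq 0$, and that $\chi$ is a smooth radial function with compact support in $M_0$. By the Feynman-Kac formula, the function
\[
u(\tau,x) := \mathbb{E}^x\left[\chi(X_\tau)e^{-\lambda S_\tau/2}\right]
\]
is bounded and continuous on $[0,\infty)\times M_0$ and, for $\tau>0$, is a smooth solution of
\[
\partial_\tau u = \frac{1}{2}\triangle u-\frac{\lambda u}{2\cos^2 r}.
\]
It is invariant under $H$ and hence radial. By Lemma \ref{lem:lap}, the product $v := u\cdot(\phi\circ\Pi)$ is a bounded solution of the heat equation on $M_0$. Brownian motion starting at $a$ never leaves $M_0$, so $v(t-\tau,X_\tau)$ is a bounded martingale. Equating its expectations at $\tau=t$ and $\tau = 0$ gives
\begin{equation}\label{eq:tested}
\int_M \chi(z)\,p^M_t(a,z)\,\phi(\Pi z)\,d\vol_M(z) = \phi(\Pi a)\int_M \chi(z)\,p^M_t(a,z)\,\mathbb{E}^{a,z}\left[e^{-\lambda S/2}\right]d\vol_M(z).
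\end{equation}
The functional $e^{-\lambda S/2}$ is bounded, and is continuous at each path which stays in $M_0$. So the expectation on the right is a continuous function of $z \in M_0$.

Now take a sequence of non-negative functions $\chi$, each with integral $\vol_N(N)$, whose supports shrink to $N$. Since $H$ is transitive on $N$, the measures $\chi\vol_M$ converge weakly to $\vol_N$. By \eqref{eq:bridge} and \eqref{eq:tested} we obtain
\[
\int_N p^M_t(a,y)\,\phi(y)\,d\vol_N(y) = p^M_t(a,N)\,\mathbb{E}^{a,N}\left[e^{-\lambda S/2}\right]\phi(\Pi a).
\]
Thus the two sides of \eqref{eq:formula} have the same integral against every eigenfunction of $\triangle_N$. Both are continuous in $y$, because $p^N_s$ is bounded uniformly for $s\geq t$, and so they are equal.
\end{proof}

\section{Comparison Theorem for the Clock}\label{sec:clock}

Denote by $\vee$ and $\wedge$ the coordinatewise maximum and minimum on $\mathbb{R}^n$. We use the four functions theorem of Ahlswede and Daykin \cite{AD}, in the form given by Karlin and Rinott \cite[Theorem~2.1]{KR}.

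\begin{lemma}\label{lem:four}
Suppose that $\mu$ is a product of $\sigma$-finite measures on a product of real intervals. If non-negative measurable functions satisfy $F_1(x)F_2(x') \leq F_3(x\vee x')F_4(x\wedge x')$ for all $x$ and $x'$ then
\[
\int F_1\,d\mu\int F_2\,d\mu \leq \int F_3\,d\mu\int F_4\,d\mu.
\]
\end{lemma}

By (F2), the formula
\[
k_\tau(r(x),r(y)) := \int_H p^M_\tau(x,\eta y)\,d\eta,
\]
with $d\eta$ the normalized Haar measure, defines a continuous positive function on $[0,\frac{\pi}{2}]^2$. The radial part $r(X)$ of Brownian motion is a Feller process with continuous paths. Its transition density is $k_\tau$, with respect to the image $\nu$ of $\vol_M$ under $r$. Moreover $p^M_\tau(x,N) = \vol_N(N)\,k_\tau(r(x),0)$.

Karlin and McGregor \cite{KM} proved that the transition function $P_\tau$ of a continuous strong Markov process on an interval satisfies $P_\tau(\alpha,E')P_\tau(\alpha',E) \leq P_\tau(\alpha,E)P_\tau(\alpha',E')$ whenever $\alpha'<\alpha$ and the set $E'$ lies to the left of $E$. Since $k_\tau$ is continuous and $\nu$ has full support, it follows that
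\begin{equation}\label{eq:tp}
k_\tau(\alpha,\rho)\,k_\tau(\alpha',\rho') \leq k_\tau(\alpha\vee\alpha',\rho\vee\rho')\,k_\tau(\alpha\wedge\alpha',\rho\wedge\rho')
\end{equation}
for all $\alpha,\alpha',\rho,\rho' \in [0,\frac{\pi}{2}]$.

The clock runs most slowly on $N$, so it should be smallest for a bridge which starts there. The next theorem shows that this is so, and that it remains so after the bridges are reweighted.

\begin{theorem}\label{th:clock}
Suppose that $f$, $g$ and $h$ are bounded, continuous and positive functions on $[t,\infty)$, with $f$ and $g$ non-decreasing and $\log h$ convex. Then
\begin{equation}\label{eq:clock}
\frac{\mathbb{E}^{a,N}\left[(fgh)(S)\right]}{\mathbb{E}^{a,N}\left[(fh)(S)\right]} \geq \frac{\mathbb{E}^{b,N}\left[(gh)(S)\right]}{\mathbb{E}^{b,N}\left[h(S)\right]}
\end{equation}
for all $a \in M_0$ and $b \in N$.
\end{theorem}

\begin{proof}
Fix $n \geq 2$ and set $\tau := t/n$. For $\alpha \in [0,\frac{\pi}{2})$ and $\rho \in [0,\frac{\pi}{2})^{n-1}$, with the convention $\rho_n := 0$, define
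\[
S^n(\rho) := \tau\sum_{j=1}^n \frac{1}{\cos^2\rho_j},\qquad K_\alpha(\rho) := k_\tau(\alpha,\rho_1)\prod_{j=2}^n k_\tau(\rho_{j-1},\rho_j).
\]
Note that $S^n \geq t$. From now on let $\alpha := r(a)$. Under $\mathbb{P}^{a,N}$ the vector $(r(X_\tau),\ldots,r(X_{(n-1)\tau}))$ has density $K_\alpha/k_t(\alpha,0)$ with respect to $\nu^{\otimes(n-1)}$. Under $\mathbb{P}^{b,N}$ it has density $K_0/k_t(0,0)$. Applying \eqref{eq:tp} to each factor gives
\begin{equation}\label{eq:one}
K_\alpha(\rho)\,K_0(\rho') \leq K_\alpha(\rho\vee\rho')\,K_0(\rho\wedge\rho').
\end{equation}
Denote by $s$, $s'$, $s^+$ and $s^-$ the values of $S^n$ at $\rho$, $\rho'$, $\rho\vee\rho'$ and $\rho\wedge\rho'$, respectively. Since $S^n$ is a sum of increasing functions of the separate coordinates, we have $s+s' = s^++s^-$ and $s,s' \in [s^-,s^+]$. The assumptions on $f$, $g$ and $h$ therefore imply
\begin{equation}\label{eq:two}
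h(s)h(s') \leq h(s^+)h(s^-),\qquad f(s)g(s') \leq f(s^+)g(s^+).
\end{equation}
By \eqref{eq:one} and \eqref{eq:two}, Lemma \ref{lem:four} applies to
\[
F_1 := K_\alpha\cdot(fh)(S^n),\quad F_2 := K_0\cdot(gh)(S^n),\quad F_3 := K_\alpha\cdot(fgh)(S^n),\quad F_4 := K_0\cdot h(S^n).
\]
This proves \eqref{eq:clock} with $S$ replaced by its $n$th Riemann sum. Under either bridge measure the path is continuous and stays in $M_0$, so these sums converge to $S$ almost surely. Bounded convergence completes the proof.
\end{proof}

\section{Spaces with Factors of Rank One}\label{sec:main}

We first recall the structure of the spaces concerned. By \cite[Section~8.3]{Wolf}, the symmetric spaces covered by a simply connected symmetric space are its quotients by discrete groups of isometries which centralize the transvections. A non-negatively curved symmetric space whose irreducible factors have rank one is therefore of the form
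\begin{equation}\label{eq:structure}
M = (\mathbb{R}^k\times M_1\times\cdots\times M_q)/\Gamma,\qquad \Gamma \subset \mathbb{R}^k\times Z_1\times\cdots\times Z_q.
\end{equation}
Here each $M_i$ is, up to scale, one of the ambient spaces in (P1) or (P2). The group $Z_i$ is $\lbrace\pm 1\rbrace$ if $M_i$ is a sphere and is trivial otherwise, $\mathbb{R}^k$ acts by translations and $\Gamma$ is a discrete subgroup. Conversely, every such quotient is a symmetric space.

\begin{theorem}\label{th:main}
Suppose that $M$ is a connected Riemannian symmetric space and that each irreducible non-Euclidean factor of its universal cover has rank one. Then $M$ satisfies the parallelogram inequality if and only if its sectional curvature is non-negative.
\end{theorem}

\begin{proof}
Necessity is Proposition \ref{prop:nec}, so suppose that $M$ has the form \eqref{eq:structure}. The orthogonal complement of the span of the translation parts of $\Gamma$ splits off as a Euclidean factor, and the other factor is compact. By Example \ref{ex:euclid} we may therefore assume that $M$ is compact. We argue by induction on the dimension, over all compact spaces of the form \eqref{eq:structure}. If $q=0$ then $M$ is a flat torus and Example \ref{ex:tori} applies.

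Suppose then that $q\geq 1$. Scale the metric of $M$ so that $M_1$ is normalized as in (P1) or (P2), and write $M = (M_1\times W)/\Gamma$. Fix $t>0$ and $a,b,c \in M$, and choose lifts $(a_1,a_2)$, $(b_1,b_2)$ and $(c_1,c_2)$. Let $N_1$ be a great circle or projective line in $M_1$ through $b_1$ and $c_1$. It is preserved by $Z_1$, so we can define
\[
N := (N_1\times W)/\Gamma \subset M.
\]
This is a compact totally geodesic submanifold which contains $b$, $c$ and $\sigma_b c$. By continuity we may assume that $a_1 \notin \Cut(N_1)$.

For $s>0$ and $x,y \in N$, with lifts $(x_1,x_2)$ and $(y_1,y_2)$, define
\[
P_s(x,y) := \sum_{(\gamma_1,\gamma_2) \in \Gamma} p^{N_1}_s(x_1,\gamma_1y_1)\,p^W_t(x_2,\gamma_2y_2).
\]
Up to a constant factor, this is the heat kernel at time $t$ of the space $N(s)$ obtained from $N$ by multiplying the metric of $N_1$ by $t/s$. The space $N(s)$ is again of the form \eqref{eq:structure}. Indeed, if $N_1$ is a projective line then it is a sphere on which $\Gamma$ acts trivially. If it is a circle then its universal cover joins the Euclidean factor, and the antipodal map lifts to a translation. The Levi-Civita connection and the geodesic symmetries of $N(s)$ do not depend on $s$.

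In particular $h(s) := P_s(x,x)$ is independent of $x$. Set $Q_s := P_s/h(s)$, which takes values in $(0,1]$. Since $\dim N<\dim M$, the inductive hypothesis gives
\begin{equation}\label{eq:ind}
Q_s(x,c)\,Q_s(x,\sigma_bc) \geq Q_s(x,b)^2\,Q_s(b,c)^2
\end{equation}
for all $x \in N$ and $s>0$.

Next we consider the dependence on $s$. The Laplacians of $N_1$ and $W$ descend to commuting operators $\triangle_1$ and $\triangle_2$ on $N$, whose sum is its Laplacian. In terms of an orthonormal basis of joint eigenfunctions $\phi_j$, with eigenvalues $-\lambda_j \leq 0$ and $-\mu_j\leq 0$, we have
\[
P_s(x,y) = \sum_j e^{-(s\lambda_j+t\mu_j)/2}\phi_j(x)\phi_j(y),\qquad h(s) = \frac{1}{\vol_N(N)}\sum_j e^{-(s\lambda_j+t\mu_j)/2}.
\]
Thus $h$ is continuous and non-increasing, $\log h$ is convex and $\partial_sP_s = \frac{1}{2}\triangle_1P_s$. Apply Lemma \ref{lem:inf} to $N(s)$ and take the trace over the directions tangent to $N_1$. With all spatial derivatives acting on the second variable, this yields
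\begin{align*}
\partial_s\log P_s(x,y) &= \tfrac{1}{2}\triangle_1\log P_s(x,\cdot)_y+\tfrac{1}{2}\|\nabla_1\log P_s(x,\cdot)_y\|^2\\
&\geq \tfrac{1}{2}\triangle_1\log P_s(y,\cdot)_y\\
&= \partial_s\log h(s),
\end{align*}
where the last equality holds because the gradient of $P_s(y,\cdot)$ vanishes at $y$. Therefore $Q_s(x,y)$ is non-decreasing in $s$.

We now return to $M$. Denote by $\bar{a} \in N$ the image of $(\Pi a_1,a_2)$ and set $A := p^{M_1}_t(a_1,N_1)$. Apply Theorem \ref{th:formula} to the pair $(M_1,N_1)$ in each term of the sum over $\Gamma$ which gives $p^M_t$. By Tonelli's theorem we obtain
\begin{equation}\label{eq:mix}
p^M_t(a,y) = A\,\mathbb{E}^{a_1,N_1}\left[h(S)\,Q_S(\bar{a},y)\right]
\end{equation}
for all $y \in N$. Define the non-decreasing functions
\[
f(s) := Q_s(\bar{a},b),\qquad g(s) := Q_s(b,c).
\]
By \eqref{eq:mix}, the Cauchy-Schwarz inequality and \eqref{eq:ind} we have
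\[
\sqrt{p^M_t(a,c)\,p^M_t(a,\sigma_bc)} \geq A\,\mathbb{E}^{a_1,N_1}\left[h(S)\sqrt{Q_S(\bar{a},c)\,Q_S(\bar{a},\sigma_bc)}\right] \geq A\,\mathbb{E}^{a_1,N_1}\left[(fgh)(S)\right].
\]
Formula \eqref{eq:mix}, together with the same formula for $b$ in place of $a$, also gives
\[
p^M_t(a,b) = A\,\mathbb{E}^{a_1,N_1}\left[(fh)(S)\right],\qquad \hat{p}^M_t(b,c) = \frac{\mathbb{E}^{b_1,N_1}\left[(gh)(S)\right]}{\mathbb{E}^{b_1,N_1}\left[h(S)\right]}.
\]
The functions $f$, $g$ and $h$ satisfy the assumptions of Theorem \ref{th:clock}. Consequently
\[
\sqrt{p^M_t(a,c)\,p^M_t(a,\sigma_bc)} \geq p^M_t(a,b)\,\hat{p}^M_t(b,c).
\]
Dividing by $p^M_t(a,a)$ and squaring gives \eqref{eq:par}.
\end{proof}

\subsection{Hessian Estimate and Monotonic Diffusion}

The inequality extends from the heat kernel to all positive solutions.

\begin{corollary}\label{cor:harnack}
Suppose that $M$ is a compact space of the form \eqref{eq:structure} and that $u$ is a positive solution of $\partial_tu = \frac{1}{2}\triangle u$ on $(0,T)\times M$. Then
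\begin{equation}\label{eq:sol}
u_t(c)\,u_t(\sigma_bc) \geq \hat{p}^M_t(b,c)^2\,u_t(b)^2,\qquad (\Hess\log u_t)_b \geq \Hess\log p^M_t(b,\cdot)_b
\end{equation}
for all $b,c \in M$ and $t \in (0,T)$, with equality in both if $u_t = p^M_t(b,\cdot)$. Moreover $u_t(b)/p^M_t(b,b)$ is non-decreasing in $t$. In particular, $M$ has monotonic diffusion.
\end{corollary}

\begin{proof}
For $0<\epsilon<t$ we have $u_t = \int_M p^M_{t-\epsilon}(a,\cdot)\,u_\epsilon(a)\,d\vol_M(a)$. The Cauchy-Schwarz inequality and Theorem \ref{th:main} give
\[
\sqrt{u_t(c)\,u_t(\sigma_bc)} \geq \int_M \sqrt{p^M_{t-\epsilon}(a,c)\,p^M_{t-\epsilon}(a,\sigma_bc)}\,u_\epsilon(a)\,d\vol_M(a) \geq \hat{p}^M_{t-\epsilon}(b,c)\,u_t(b),
\]
and the first inequality follows as $\epsilon\downarrow 0$. The second is deduced from it as in Lemma \ref{lem:inf}. The cases of equality follow from the invariance of $p^M_t(b,\cdot)$ under $\sigma_b$. Finally, taking the trace gives $\partial_t\log u_t(b) \geq \frac{1}{2}\triangle\log u_t(b) \geq \partial_t\log p^M_t(b,b)$.
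\end{proof}

\begin{example}
Suppose that $M$ is compact, of rank one and of dimension $m$, and denote by $\lambda_j$ the eigenvalues of $-\triangle$, with multiplicity. By isotropy, the Hessian of $\log p^M_t(b,\cdot)$ at $b$ is a multiple of the metric, and its trace is $2\partial_t\log p^M_t(b,b)$. So \eqref{eq:sol} becomes
\[
\Hess\log u_t \geq -\theta(t),\qquad \theta(t) := \frac{\sum_j \lambda_j e^{-\lambda_j t/2}}{m\sum_j e^{-\lambda_j t/2}},
\]
and no smaller constant is possible. On the unit sphere $\theta(t) = \frac{1}{t}-\frac{m-1}{6}+O(t)$ as $t\downarrow 0$, while $\theta(t) \sim (m+1)e^{-mt/2}$ as $t\uparrow\infty$. The constant in \cite{Hamilton} is $\frac{1}{t}$.
\end{example}

\section{Spaces of Higher Rank}\label{sec:higher}

\subsection{Comparison with a Maximal Flat}

Any two points of a compact symmetric space lie in a maximal flat, which is a totally geodesic torus. In every rank, the parallelogram inequality holds with the kernel of this torus in its last factor.

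\begin{theorem}\label{th:flat}
Suppose that $M$ is a compact connected symmetric space and that $F$ is a maximal flat containing $b$ and $c$. Then
\[
\hat{p}^M_t(a,c)\,\hat{p}^M_t(a,\sigma_bc) \geq \hat{p}^M_t(a,b)^2\,\hat{p}^F_t(b,c)^2
\]
for all $a \in M$ and $t>0$.
\end{theorem}

\begin{proof}
Let $\mathfrak{g} = \mathfrak{k}\oplus\mathfrak{p}$ be the Cartan decomposition at $b$ of the Lie algebra of Killing fields. Equip $\mathfrak{g}$ with an invariant inner product for which this sum is orthogonal and which agrees with the metric on $\mathfrak{p} = T_bM$. Then $\triangle$ is the sum of the squares of any orthonormal basis of $\mathfrak{g}$. Write $\triangle = L_1+L_2$, where $L_1$ is the sum over a basis of $\mathfrak{a} := T_bF$ and $L_2$ is the sum over a basis of its orthogonal complement in $\mathfrak{g}$.

Both operators generate Markov semigroups. They commute with $\triangle$, and hence with each other. The fields in $\mathfrak{a}$ are tangent to $F$, where they generate the translations, so $L_1$ restricts to the Laplacian of $F$. Therefore, for $\epsilon>0$ and $y \in F$, we have
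\[
p^M_{t+\epsilon}(a,y) = \int_F p^F_t(z,y)\,w(z)\,d\vol_F(z),\qquad w := e^{tL_2/2}\,p^M_\epsilon(a,\cdot) \geq 0.
\]
The Cauchy-Schwarz inequality and Example \ref{ex:tori} now give
\[
p^M_{t+\epsilon}(a,c)\,p^M_{t+\epsilon}(a,\sigma_bc) \geq p^M_{t+\epsilon}(a,b)^2\,\hat{p}^F_t(b,c)^2
\]
and we let $\epsilon\downarrow 0$.
\end{proof}

Taking $a=b$ shows that $\hat{p}^M_t(b,c) \geq \hat{p}^F_t(b,c)$, so this bound is weaker than \eqref{eq:par}.

\subsection{The Averaged Inequality}

Suppose that $M$ is a simply connected irreducible symmetric space, of compact or non-compact type. Denote by $K$ the stabilizer of $b$ in the identity component of the isometry group. We consider the following condition.
\begin{description}
\item[(R)] After scaling, there are orthonormal coordinates $x_1,\ldots,x_l$ on a maximal Abelian subspace of $T_bM$ in which the positive restricted roots are $2x_i$, $x_i\pm x_j$ for $i<j$, and possibly $x_i$. If $l\geq 2$ then the multiplicity $\beta$ of the roots $x_i\pm x_j$ is at least $2$.
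\end{description}
This condition holds in rank one. By the tables in \cite[Chapter~X]{HelDS} it also holds for the complex and quaternionic Grassmannians, the groups $Sp(l)$, the spaces $SO(2n)/U(n)$, the complex quadrics of complex dimension at least four, the two exceptional Hermitian spaces, and the non-compact duals of all of these.

\begin{theorem}\label{th:avg}
Suppose that $M$ satisfies \textnormal{(R)}. Then
\begin{equation}\label{eq:avg}
\int_K \hat{p}^M_t(a,\eta c)\,d\eta \geq \hat{p}^M_t(a,b)\,\hat{p}^M_t(b,c)
\end{equation}
for all $a,c \in M$ and $t>0$.
\end{theorem}

\begin{proof}
First suppose that $M$ is compact. We use the following facts about polar coordinates, from \cite[Chapter~VII]{HelDS} and \cite[Chapters~I and~II]{HelGGA}. The orbits of $K$ are parametrized, through $\exp_b$, by the closure of
\[
D := \lbrace x \in \mathbb{R}^l : \tfrac{\pi}{2}>x_1>\cdots>x_l>0\rbrace.
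\]
The orbits over $\partial D$ form a finite union of submanifolds of codimension at least two. The image of $\vol_M$ on $D$ has density proportional to $\delta := \prod_{\alpha>0}(\sin\alpha)^{m_\alpha}$, where $m_\alpha$ is the multiplicity of the root $\alpha$, and the radial part of the Laplacian is $\delta^{-1}\Div(\delta\nabla\,\cdot\,)$. We also use the standard identity, for which see \cite{OP},
\[
V := \frac{\triangle\sqrt{\delta}}{2\sqrt{\delta}} = \mathrm{const}+\sum_{\alpha>0}\frac{m_\alpha(m_\alpha+2m_{2\alpha}-2)\|\alpha\|^2}{8\sin^2\alpha},
\]
where $\triangle$ is here the Euclidean Laplacian. Under (R) it reads
\[
V(x) = \sum_i v(x_i)+\frac{\beta(\beta-2)}{4}\sum_{i<j}\big(\psi(x_i-x_j)+\psi(x_i+x_j)\big),\qquad \psi := \sin^{-2},
\]
for some function $v$ of one variable.

The mixed derivative of a term of the second sum is $\psi''(x_i+x_j)-\psi''(x_i-x_j)$. It is non-positive, since $\psi'' = 6\sin^{-4}-4\sin^{-2}$ and $0<\sin(x_i-x_j) \leq \sin(x_i+x_j)$. If two points of the triangle $\lbrace \frac{\pi}{2}>x_i>x_j>0\rbrace$ are not comparable in the coordinatewise order then the rectangle which they span lies in that triangle. Since $\beta\geq 2$, integration over such rectangles gives
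\begin{equation}\label{eq:sub}
V(x\vee x')+V(x\wedge x') \leq V(x)+V(x')
\end{equation}
for all $x,x' \in D$.

Now define the continuous function $k_t(x,y) := \int_K p^M_t(\exp_bx,\eta\exp_by)\,d\eta$. For a Brownian motion $B$ in $\mathbb{R}^l$ starting at $x \in D$ and a compact set $E\subset D$, define
\[
U(x,E) := \mathbb{E}^x\left[\mathbf{1}_E(B_t)\,\mathbf{1}_{\lbrace B[0,t]\subset D\rbrace}\exp\left[-\int_0^t V(B_\tau)\,d\tau\right]\right].
\]
The radial part of Brownian motion on $M$ does not reach $\partial D$. Girsanov's theorem therefore implies, for a constant $C>0$, that
\begin{equation}\label{eq:doob}
U(x,E) = C\sqrt{\delta(x)}\int_E k_t(x,y)\sqrt{\delta(y)}\,dy.
\end{equation}

Suppose that $x'\leq x$ coordinatewise, and likewise that every point of $E'$ lies below every point of $E$. We claim that
\begin{equation}\label{eq:claim}
U(x,E')\,U(x',E) \leq U(x,E)\,U(x',E').
\end{equation}
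Denote by $D_\epsilon$ the compact set on which $x_1\leq \frac{\pi}{2}-\epsilon$, $x_i-x_{i+1}\geq\epsilon$ for all $i<l$, and $x_l\geq\epsilon$. It is closed under $\vee$ and $\wedge$. For $\omega \in (\mathbb{R}^l)^n$, with $\omega_0 := x$, set
\[
w_x(\omega) := \prod_{j=1}^n p^{\mathbb{R}^l}_{t/n}(\omega_{j-1},\omega_j)\,\mathbf{1}_{D_\epsilon}(\omega_j)\,e^{-tV(\omega_j)/n}.
\]
The one-dimensional Gaussian kernel satisfies \eqref{eq:tp}. Together with \eqref{eq:sub} this gives
\[
w_x(\omega)\mathbf{1}_{E'}(\omega_n)\cdot w_{x'}(\omega')\mathbf{1}_E(\omega'_n) \leq w_x(\omega\vee\omega')\mathbf{1}_E(\omega_n\vee\omega'_n)\cdot w_{x'}(\omega\wedge\omega')\mathbf{1}_{E'}(\omega_n\wedge\omega'_n).
\]
Apply Lemma \ref{lem:four} and let $n\uparrow\infty$ along powers of two. Since $D_\epsilon$ is closed and $V$ is bounded and continuous on it, bounded convergence yields \eqref{eq:claim} with $D_\epsilon$ in place of $D$. The claim then follows by monotone convergence as $\epsilon\downarrow 0$.

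Substituting \eqref{eq:doob} into \eqref{eq:claim} and shrinking $E$ and $E'$ to points, we find that
\[
k_t(x,y')\,k_t(x',y) \leq k_t(x,y)\,k_t(x',y')
\]
whenever $x'\leq x$ and $y'_i<y_i$ for all $i$. Letting $x'$ and $y'$ tend to the origin gives $k_t(x,0)\,k_t(0,y) \leq k_t(x,y)\,k_t(0,0)$. This extends by continuity to the closure of $D$, and is \eqref{eq:avg}.

In the non-compact case, replace $\sin$ by $\sinh$, remove the upper bound on $x_1$ in $D$ and replace it by $x_1\leq 1/\epsilon$ in $D_\epsilon$. The function $\psi'' = 6\sinh^{-4}+4\sinh^{-2}$ is decreasing on $(0,\infty)$, so \eqref{eq:sub} holds and the rest of the proof is unchanged.
\end{proof}

Price's deduction of monotonic diffusion, in \cite[Appendix~B]{Price}, needs only this averaged inequality.

\begin{corollary}
Every space satisfying \textnormal{(R)} has monotonic diffusion.
\end{corollary}

\begin{proof}
For $\tau>0$ the function $p^M_\tau(b,\cdot)$ is invariant under $K$. The Chapman-Kolmogorov equation and \eqref{eq:avg} therefore give
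\[
p^M_{t+\tau}(b,c) = \int_M p^M_\tau(b,a)\int_K p^M_t(a,\eta c)\,d\eta\,d\vol_M(a) \geq \hat{p}^M_t(b,c)\,p^M_{t+\tau}(b,b).\qedhere
\]
\end{proof}

This includes the hyperbolic spaces, about which Price also asked. In rank one, however, Theorem \ref{th:avg} is nothing more than the total positivity of Karlin and McGregor.

\subsection{The Remaining Case}

By Proposition \ref{prop:nec} and Theorem \ref{th:main}, what is left of Price's question concerns non-negatively curved spaces with an irreducible factor of rank at least two. Our induction does not reach them because it relies on (F3). That property makes the nearest point projection conformal in the horizontal directions, so that the projected process is a Brownian motion run with a single clock. Without it, the projected process is in general an anisotropic diffusion, about which the inductive hypothesis says nothing.

\end{document}
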